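\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\sect}[1]{\par\bigskip\bigskip\refstepcounter{section}%
  \centerline{\bf \S\ \thesection. #1}\nopagebreak\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ddb}{\frac{\sqrt{-1}}{2\pi}\partial\overline{\partial}}

\begin{document}

\begin{center}
{\bf\large AN ELEMENTARY PROOF OF SONG'S FORMULA FOR\\[3pt]
THE $\alpha$-INVARIANTS OF TORIC FANO MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Introduction}

\noindent
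Tian's invariant $\alpha_G(X)$ measures the uniform exponential
integrability of the K\"ahler potentials on a Fano manifold $X$ that are
invariant under a compact group $G$. A K\"ahler-Einstein metric exists as
soon as $\alpha_G(X)>\frac{n}{n+1}$, where $n=\dim X$ \cite{T1}. Using only
the potentials that come from bases of $H^0(X,K_X^{-m})$ gives invariants
$\alpha_{m,G}(X)$, and Tian \cite{T2} asked whether these equal
$\alpha_G(X)$ for large $m$.

\bigskip\noindent
Let $X$ be toric, and let $G$ be generated by the compact torus and the
symmetries of the fan. Batyrev and Selivanova \cite{BS} proved by convexity
that $\alpha_G(X)\geq1$ when $X$ is symmetric, and Donaldson \cite{Do} gave a
second convexity proof of that bound. Song \cite{S} computed $\alpha_G(X)$ for
every toric Fano manifold by means of the Tian-Yau-Zelditch expansion. His
formula was proved again, and generalized, by Li, Shi and Yao \cite{LSY},
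by Delcroix \cite{De}, and by Jin and Rubinstein \cite{JR}. These three
proofs reach Tian's invariant through Demailly's description of it by log
canonical thresholds \cite{Dem}, which rests on the Ohsawa-Takegoshi theorem
and on the semicontinuity of complex singularity exponents.

\bigskip\noindent
In this paper we prove Song's formula directly from Tian's definition. The
lower bound comes from the tangent plane of a convex function at the origin.
The upper bound comes from the fact that a positive function which is
nondecreasing in some direction has infinite integral. Apart from the
textbook description of a toric manifold and its anticanonical sections,
only calculus and monotone convergence are used. There are no Bergman
kernels, $L^2$ estimates or log canonical thresholds. The same two estimates
cover the symmetric case, the nonsymmetric case and all the
$\alpha_{m,G}(X)$.

\bigskip\noindent
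With the notation of \S2, the statements are the following.

\begin{theorem}[Song]\label{main}
Let $X$ be a toric Fano manifold.\\
$(a)$ If $X$ is symmetric, then $\alpha_G(X)=1$.\\
$(b)$ If $X$ is not symmetric, then
$$\alpha_G(X)=\frac{\min_{v\in S}\frac{|w_v|}{|v|}}
{1+\min_{v\in S}\frac{|w_v|}{|v|}}\leq\frac12 .$$
\end{theorem}

\begin{corollary}[Song]\label{cor}
The equality $\alpha_G(X)=1$ characterizes the symmetric manifolds among
toric Fano manifolds.
\end{corollary}

\begin{theorem}[Song; Jin and Rubinstein]\label{stab}
Every toric Fano manifold satisfies $\alpha_{m,G}(X)=\alpha_G(X)$ for all
$m\geq1$.
\end{theorem}

\noindent
Song stated Theorem \ref{stab} for $m$ at least an explicit $m_0$. Jin and
Rubinstein \cite{JR} noted that his argument uses an unproved monotonicity in
$m$, and they established the theorem for all $m$.

\bigskip\noindent
The closest earlier argument is that of Batyrev and Selivanova. The
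reduction to convex functions in \S2 is theirs. Although their Theorem 3.4
assumes that $X$ is symmetric, its proof also yields our Lemma
\ref{tangent}, by taking a limit of tangent planes along a maximizing
sequence of the potential and averaging over the symmetries. We work at the
origin, as Donaldson does in the symmetric case, and this removes both steps.
Our test functions are a variant of Song's, in which his single invariant
exponent is replaced by an invariant set of lattice points. Orbits of lattice
points are also the basis of \cite{JR}. What we add is the short form of the
two estimates and the observation that they suffice for the full theorems.

\sect{Notations}

\noindent
Let $X$ be a Fano manifold of dimension $n$, let $G\subset Aut(X)$ be a
compact group, and let $\omega\in c_1(X)$ be a $G$-invariant K\"ahler form.

\begin{definition}
Write $P_G$ for the set of $G$-invariant $\varphi\in C^2(X,\R)$ with
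$\sup_X\varphi=0$ and $\omega+\ddb\varphi>0$. When $K_X^{-m}$ is very ample,
write $P_{m,G}\subset P_G$ for the subset on which
$$\omega+\ddb\varphi=\frac1m\,\ddb\log\sum_i|S_i|^2$$
for some basis $\{S_i\}$ of $H^0(X,K_X^{-m})$. Then
$$\alpha_G(X)=\sup\Big\{\alpha>0\ \Big|\
\sup_{\varphi\in P_G}\int_Xe^{-\alpha\varphi}\omega^n<\infty\Big\},$$
and $\alpha_{m,G}(X)$ is given by the same formula with $P_{m,G}$ in place of
$P_G$.
\end{definition}

\noindent
Clearly $\alpha_G(X)\leq\alpha_{m,G}(X)$. Neither number depends on $\omega$,
since another choice changes the potentials by uniformly bounded functions
and $\omega^n$ by a smooth positive factor.

\bigskip\noindent
From now on $X$ is a toric Fano manifold, with open orbit
$T=(\mathbb{C}^*)^n$, dual lattices $M$ and $N$, and fan $\Delta$ in
$N_\R=\R^n$. Let $b_\rho$ be the primitive generators of the rays
$\rho\in\Delta(1)$, and put
$$\Sigma=\{a\in M_\R\mid\pair{a}{b_\rho}\leq1\text{ for all }\rho\},
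\qquad L(m\Sigma)=M\cap m\Sigma .$$
We use the following standard facts (see \cite[\S3.4 and \S4.3]{F}). The set
$\Sigma$ is a polytope with vertices in $M$ and with $0$ in its interior. For
each $m\geq1$ the bundle $K_X^{-m}$ is very ample, and $H^0(X,K_X^{-m})$ has
the basis
$$s_{m,\mu}=t^{-\mu}\Big(t_1\frac{\partial}{\partial t_1}\wedge\dots\wedge
t_n\frac{\partial}{\partial t_n}\Big)^{\otimes m},\qquad\mu\in L(m\Sigma).$$

\noindent
Let $W\subset GL(N)$ be the finite group of symmetries of $\Delta$. It
permutes the $b_\rho$, its dual action preserves $\Sigma$, and its action on
$T=N\otimes\mathbb{C}^*$ extends to $X$. The group $G$ is generated by $W$
and $(S^1)^n$. In the coordinates $y_j=-\log|t_j|^2$, the $G$-invariant
functions on $T$ are the $W$-invariant functions of $y\in N_\R$, and we use
the same letter for both. Note that $|t^{-\mu}|^2=e^{\pair{\mu}{y}}$.

\begin{definition}
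Let $\Sigma^W$ be the set of points of $\Sigma$ fixed by $W$, and let
$S=\Sigma^W\cap\partial\Sigma$. The manifold $X$ is \emph{symmetric} if $W$
fixes no nonzero element of $M$, or equivalently if $\Sigma^W=\{0\}$. For
$v\in S$, let $w_v$ be the point of $\partial\Sigma$ that is a negative
multiple of $v$.
\end{definition}

\noindent
One number accounts for both cases of Theorem \ref{main}:
\begin{equation}\label{kappa}
\kappa=\max\{\pair{-v}{b_\rho}\mid v\in\Sigma^W,\ \rho\in\Delta(1)\}.
\end{equation}
If $X$ is symmetric, then $\kappa=0$. Otherwise $\Sigma^W$ is the union of
the segments $[0,v]$ with $v\in S$. For such $v$ we have
$-v=\frac{|v|}{|w_v|}w_v$ and $\max_\rho\pair{w_v}{b_\rho}=1$, so
$$\kappa=\max_{v\in S}\frac{|v|}{|w_v|}\geq1 .$$
The inequality holds because $w_v$ also lies in $S$, and replacing $v$ by
$w_v$ inverts the ratio. Hence in both cases $-\Sigma^W\subset\kappa\Sigma$,
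and Theorem \ref{main} amounts to $\alpha_G(X)=\frac1{1+\kappa}$.

\bigskip\noindent
Finally, put
$$u(y)=\log\sum_{a\in L(\Sigma)}e^{\pair ay},\qquad
h(y)=\max_{a\in\Sigma}\pair ay .$$
Since $0$ is interior to $\Sigma$ and the vertices are lattice points, there
is $c>0$ with
\begin{equation}\label{hu}
c|y|\leq h(y)\leq u(y)\leq h(y)+\log|L(\Sigma)| .
\end{equation}
We take for $\omega$ the pull-back of the Fubini-Study form by the sections
$s_{1,a}$. Then $\omega=\ddb u$ on $T$, so $\omega$ is $G$-invariant.

\begin{lemma}\label{real}
For $\varphi\in P_G$ the function $u+\varphi$ is convex on $\R^n$, and for
all $\alpha>0$
$$C^{-1}\int_{\R^n}e^{-\alpha\varphi-u}dy\leq
\int_Xe^{-\alpha\varphi}\omega^n\leq C\int_{\R^n}e^{-\alpha\varphi-u}dy,$$
where $C$ depends only on $X$.
\end{lemma}

\begin{proof}
Use the local coordinates $z_j=-\log t_j=\frac12y_j+\sqrt{-1}\,\theta_j$ on
$T$. The complex Hessian of $u+\varphi$ in $z$, which is positive, equals its
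real Hessian in $y$. The sections $s_{1,a}$ of $K_X^{-1}$ have no common
zero, so $(\sum_a|s_{1,a}|^2)^{-1}$ is a smooth positive volume form on the
compact manifold $X$, and is therefore comparable to $\omega^n$. On $T$,
whose complement has measure zero, it is a constant multiple of
$e^{-u}\,dy\,d\theta$.
\end{proof}

\sect{Linear minorants of PSH}

\noindent
The next lemma takes the place of holomorphic approximation.

\begin{lemma}\label{tangent}
For each $\varphi\in P_G$ there is $v\in\Sigma^W$ such that
$u(y)+\varphi(y)\geq\pair vy$ on $\R^n$.
\end{lemma}

\begin{proof}
Let $f=u+\varphi$ and $v=df(0)$. Since $f$ is $W$-invariant, $W$ fixes $v$.
Convexity and $f\leq u$ give $f(y)\leq(1-\frac1s)f(0)+\frac1su(sy)$ for
$s\geq1$, and $\frac1su(sy)\to h(y)$ as $s\to\infty$ by \eqref{hu}. As $f$
also lies above its tangent plane,
\begin{equation}\label{sandwich}
f(0)+\pair vy\ \leq\ f(y)\ \leq\ f(0)+h(y).
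\end{equation}
Taking $y=b_\rho$ gives $\pair v{b_\rho}\leq h(b_\rho)\leq1$, so
$v\in\Sigma$. The right inequality and $h\leq u$ give $\varphi\leq f(0)$ on
the dense set $T$, so $f(0)\geq\sup_X\varphi=0$. The left inequality now
proves the lemma.
\end{proof}

\begin{remark}
The right half of \eqref{sandwich} is a familiar fact of convex analysis. It
appears in terms of the Legendre transform in \cite[\S2]{BB}.
\end{remark}

\sect{Proof of The Main Theorem}

\noindent
Fix $m\geq1$. We prove the outer inequalities in
\begin{equation}\label{chain}
\frac1{1+\kappa}\leq\alpha_G(X)\leq\alpha_{m,G}(X)\leq\frac1{1+\kappa}.
\end{equation}
By the evaluation of $\kappa$ in \S2, this gives Theorem \ref{main},
Corollary \ref{cor} and Theorem \ref{stab}.

\bigskip\noindent
{\bf The lower bound.}
Let $\varphi\in P_G$ and take $v$ from Lemma \ref{tangent}. Since
$-v\in\kappa\Sigma$,
$$u(y)+\varphi(y)\geq\pair vy\geq-\kappa h(y)\geq-\kappa u(y).$$
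Thus $\varphi\geq-(1+\kappa)u$. For $0<\alpha<\frac1{1+\kappa}$ it follows
that
$$\int_{\R^n}e^{-\alpha\varphi-u}dy\leq
\int_{\R^n}e^{-(1-\alpha(1+\kappa))u}dy .$$
The right side does not depend on $\varphi$, and it is finite because
$u\geq c|y|$. By Lemma \ref{real}, $\alpha_G(X)\geq\frac1{1+\kappa}$.

\bigskip\noindent
{\bf The upper bound.}
We first choose a nonzero $\xi\in N_\R$ and a nonempty $W$-invariant set
$B\subset L(\Sigma)$ such that
\begin{equation}\label{xi}
\pair a\xi\leq1\ \text{ for }a\in\Sigma,\qquad
\pair a\xi\leq-\kappa\ \text{ for }a\in B .
\end{equation}
If $\kappa=0$, take $B=\{0\}$ and let $\xi$ be any $b_\rho$. If $\kappa>0$,
take $v$ and $b_\rho$ attaining the maximum in \eqref{kappa}, and put
$$\xi=\frac1{|W|}\sum_{g\in W}gb_\rho,\qquad
B=\{a\in L(\Sigma)\mid\pair a\xi\leq-\kappa\}.$$
Then \eqref{xi} holds because $\xi$ is an average of ray generators, and $B$
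is invariant because $W$ fixes $\xi$. Since $W$ fixes $v$, we have
$\pair v\xi=-\kappa$. So $\xi\neq0$, and $B$ contains any vertex of $\Sigma$
at which $\pair{\cdot}{\xi}$ is smallest.

\bigskip\noindent
For $\epsilon\geq0$ define the $W$-invariant function
$$f_\epsilon(y)=\frac1m\log\Big(\sum_{a\in B}e^{\pair{ma}y}
+\epsilon\sum_{\mu\in L(m\Sigma)}e^{\pair\mu y}\Big).$$
Let $\epsilon>0$. Since $mB\subset L(m\Sigma)$,
$$f_\epsilon-u=\frac1m\log
\frac{\sum_{\mu\in L(m\Sigma)}c_\mu|s_{m,\mu}|^2}
{\big(\sum_{a\in L(\Sigma)}|s_{1,a}|^2\big)^m}
\qquad\text{with }c_\mu\in\{\epsilon,1+\epsilon\}.$$
This is a smooth $G$-invariant function on $X$, and
$\{\sqrt{c_\mu}\,s_{m,\mu}\}$ is a basis of sections of the very ample bundle
$K_X^{-m}$. Therefore
$$\varphi_\epsilon=f_\epsilon-u-\sup_X(f_\epsilon-u)\in P_{m,G}.$$
As $f_\epsilon(0)\geq0$, the supremum is at least $-u(0)$, so
$\varphi_\epsilon\leq f_\epsilon-u+u(0)$.

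\bigskip\noindent
Take $\alpha=\frac1{1+\kappa}$, so that $1-\alpha=\alpha\kappa$. By monotone
convergence as $\epsilon\downarrow0$,
\begin{equation}\label{limit}
e^{\alpha u(0)}\int_{\R^n}e^{-\alpha\varphi_\epsilon-u}dy
\ \geq\ \int_{\R^n}e^{-\alpha(f_\epsilon+\kappa u)}dy
\ \longrightarrow\ \int_{\R^n}e^{-\alpha(f_0+\kappa u)}dy .
\end{equation}
Applying \eqref{xi} to each term of the sums that define $f_0$ and $u$, we
get
$$f_0(y+s\xi)\leq f_0(y)-\kappa s,\qquad u(y+s\xi)\leq u(y)+s
\qquad(s\geq0).$$
So the last integrand in \eqref{limit} is positive and nondecreasing along
every line of direction $\xi$, and its integral is infinite. By Lemma
\ref{real}, $\int_Xe^{-\alpha\varphi_\epsilon}\omega^n\to\infty$. The same
holds for every larger $\alpha$, since $\varphi_\epsilon\leq0$. Hence
$\alpha_{m,G}(X)\leq\frac1{1+\kappa}$, and \eqref{chain} is proved.\qed

\begin{remark}
The proof shows that the uniform bound fails at $\alpha=\alpha_G(X)$ itself.
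It also applies without change when $W$ is replaced by any of its subgroups,
a generality considered in \cite{De,JR}.
\end{remark}

\sect{Examples}

\noindent
We evaluate $\kappa$ for the five toric Fano surfaces. The values agree with
those listed in \cite{S}.

\bigskip\noindent
For $\CP^2$ the group $W$ contains a rotation of order $3$. For
$\CP^1\times\CP^1$ and $\CP^2\#3\overline{\CP^2}$ it contains $-1$. In these
cases $\kappa=0$ and $\alpha_G=1$.

\bigskip\noindent
For $\CP^2\#1\overline{\CP^2}$ the ray generators are $(1,0)$, $(0,1)$ and
$\pm(1,1)$, and $W$ is generated by the exchange of coordinates. Then
$\Sigma^W=\{(s,s)\mid-\frac12\leq s\leq\frac12\}$, so $\kappa=1$ and
$\alpha_G=\frac12$. One can take $\xi=(1,1)$ and
$$B=\{(1,-2),\,(0,-1),\,(-1,0),\,(-2,1)\}.$$
The extremal point $(-\frac12,-\frac12)$ gives a section of $K_X^{-m}$ only
for even $m$, whereas the set $B$ serves for every $m$.

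\bigskip\noindent
For $\CP^2\#2\overline{\CP^2}$ the ray generators are $\pm(1,0)$, $\pm(0,1)$
and $(1,1)$, with the same $W$. Then
$\Sigma^W=\{(s,s)\mid-1\leq s\leq\frac12\}$, so $\kappa=2$ and
$\alpha_G=\frac13$. Here $\xi=(1,1)$ and $B=\{(-1,-1)\}$.

\end{document}
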